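\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dimv}{\underline{\dim}\,}
\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
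\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Cartan determinants]{Cartan determinants with applications to dimension vectors of $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the $\tau$-rigid modules over a tame algebra, and more generally over an algebra with dense $g$-vector fan, are determined by their dimension vectors if and only if the endomorphism algebras of all support $\tau$-tilting modules have positive Cartan determinant. For an arbitrary finite dimensional algebra, $\tau$-rigid modules are determined by their dimension vectors over every factor algebra if and only if every factor algebra has positive Cartan determinant. Both results come from a piecewise linear map of degree one. As an application, the sufficient condition of Fu and Geng is extended from gentle algebras to all quadratic monomial algebras. The Cartan determinant conjecture is also established for idempotent subalgebras of Artin algebras of global dimension two, and hence for all torsionless-finite Artin algebras.
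\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Dimension vectors}
The problem of recognizing a module from its composition factors was studied by Auslander and Reiten \cite{AR}. For the $\tau$-rigid modules of Adachi, Iyama and Reiten \cite{AIR}, it is the representation-theoretic counterpart of the denominator conjecture for cluster algebras \cite[Conjecture 7.6]{FZ}. Such modules are always determined by their $g$-vectors, but not always by their dimension vectors. We say that a finite dimensional algebra $A$ has \emph{property} (D) if any two $\tau$-rigid $A$-modules with the same dimension vector are isomorphic. The modules here need be neither indecomposable nor basic.

Fu and Geng \cite{FG} proved that a gentle algebra has property (D) precisely when its quiver has no even oriented cycle with full relations. By a formula of Holm \cite{H}, this means that its Cartan determinant is non-zero. Yurikusa \cite{Y} studied property (D) for Jacobian algebras of triangulated surfaces. These works rest on the combinatorics of curves on surfaces. Related uniqueness results for irreducible components of module varieties were obtained for gentle algebras in \cite{GLS} and for triangular algebras in \cite{BS}.

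In this paper we give a criterion which needs neither a geometric model nor a classification of modules. Let $A$ be a finite dimensional algebra over an algebraically closed field $k$, with $n$ simple modules and Cartan matrix $C_A$. For a basic module $M$ with indecomposable summands $M_1,\dots,M_r$, put
\[
c(M)=\det C_{\End_A(M)}=\det\big(\dim_k\Hom_A(M_i,M_j)\big)_{i,j}.
\]
The algebra $A$ is called \emph{$g$-tame} if its $g$-vector fan is dense in $\R^n$. All $\tau$-tilting finite algebras are $g$-tame \cite{DIJ}, and so are all tame algebras, by a theorem of Plamondon and Yurikusa \cite{PY}.

Our first result characterizes property (D) for this whole class.

\begin{theorem}\label{t:main-1}
Let $A$ be a $g$-tame algebra. The following are equivalent:
\begin{itemize}
\item[(1)] $A$ has property {\rm(D)};
\item[(2)] $c(M)>0$ for every basic support $\tau$-tilting $A$-module $M$.
\end{itemize}
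\end{theorem}

It is the sign that matters. Non-vanishing of all the $c(M)$ is not enough, even for string algebras (Example \ref{e:sign}). Moreover, $g$-tameness cannot be omitted (Example \ref{e:wild}). For algebras of arbitrary representation type we have the following.

\begin{theorem}\label{t:main-2}
Let $A$ be any finite dimensional algebra. The following are equivalent:
\begin{itemize}
\item[(1)] every factor algebra of $A$ has property {\rm(D)};
\item[(2)] every factor algebra of $A$ has positive Cartan determinant.
\end{itemize}
\end{theorem}

The proofs use a piecewise linear map $\delta\colon\R^n\to\R^n$ which sends the $g$-vector of a sincere $\tau$-rigid module to its dimension vector. Over the positive orthant its linear pieces are Cartan matrices of factor algebras of $A$, and its topological degree is one. This gives information even when property (D) fails. For a basic $\tau$-tilting module $M$, write $\cone(M)=\sum_j\R_{>0}\,\dimv M_j$.

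\begin{theorem}\label{t:main-3}
\begin{itemize}
\item[(1)] If $A$ is $g$-tame, there is a dense open subset $U\subset\R^n_{>0}$ such that for all $d\in U$,
\[
\sum_{M:\ d\in\cone(M)}\sgn c(M)=1.
\]
Here $M$ runs over the isomorphism classes of basic $\tau$-tilting modules. The sum is finite and has no zero term.
\item[(2)] If $A$ is $\tau$-tilting finite, every $d\in\Z_{\ge0}^n$ has a positive multiple which is the dimension vector of a $\tau$-rigid module. Moreover, $\dimv$ is a bijection from the isomorphism classes of $\tau$-rigid modules to $\Z_{\ge 0}^n$ if and only if $c(M)=1$ for every basic support $\tau$-tilting module $M$.
\end{itemize}
\end{theorem}

Two of the ingredients are known. The non-negative parts of the coordinates of $\delta$ are the tropical $F$-polynomials of the injective modules, in the sense of Fei \cite{Fei}. Deducing injectivity of a piecewise linear map from the signs of its Jacobians is a classical method (cf.\ \cite{STW,KL}).

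\subsection{Applications}
Let $A=kQ/I$ be a finite dimensional \emph{quadratic monomial algebra}, so that $I$ is generated by paths of length two. Its \emph{relation matrix} $R$ is indexed by the arrows, with $R_{\alpha\beta}=1$ if $\alpha\beta$ is a path lying in $I$ and $R_{\alpha\beta}=0$ otherwise. A \emph{cycle with full relations} is a cyclic sequence of pairwise distinct arrows $\alpha_1,\dots,\alpha_s$ with $R_{\alpha_i\alpha_{i+1}}=1$ for all $i$ modulo $s$. A square matrix is a \emph{$P$-matrix} if all its principal minors are positive.

\begin{theorem}\label{t:main-4}
Let $A=kQ/I$ be a finite dimensional quadratic monomial algebra.
\begin{itemize}
\item[(1)] If $1+R$ is a $P$-matrix, then $A$ has property {\rm(D)}. This holds in particular if there is no cycle with full relations of even length.
\item[(2)] If $\rad^2A=0$, then $A$ has property {\rm(D)} if and only if $C_A$ is a $P$-matrix.
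\end{itemize}
\end{theorem}

Wild algebras are allowed in both statements. For gentle algebras, (1) is the difficult implication of \cite[Theorem 1.2]{FG}.

\subsection{The sign of the Cartan determinant}
The results above reduce property (D) to the signs of Cartan determinants. For an algebra of finite global dimension, Eilenberg \cite{Ei} showed that the Cartan determinant is $\pm1$, and its sign is the subject of the \textbf{Cartan determinant conjecture}.

\begin{conjecture*}
An Artin algebra of finite global dimension has Cartan determinant $1$.
\end{conjecture*}

Classical cases include global dimension two \cite{Z}, positively graded algebras \cite{W} and left serial algebras \cite{BFVZ}. The representation-finite case was settled only recently. Enomoto \cite{En} proved it over algebraically closed fields. He also treated endomorphism algebras of modules over a representation-finite algebra $B$, provided that $B$ has finite global dimension or the characteristic is not $2$. Chen and Guo \cite{CG} then proved the conjecture for representation-finite Artin algebras.

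The next theorem contains these recent results. Here $\Sub X$ (resp.\ $\Fac X$) denotes the category of submodules (resp.\ factor modules) of finite direct sums of copies of $X$.

\begin{theorem}\label{t:main-5}
The Cartan determinant conjecture holds for $e\Lambda e$ whenever $\Lambda$ is an Artin algebra of global dimension at most two and $e\in\Lambda$ is an idempotent. In particular, it holds for
\begin{itemize}
\item[(1)] $\End_B(X)$, where $X$ is a finitely generated module over an Artin algebra $B$ such that $\Sub X$ or $\Fac X$ has finitely many indecomposables up to isomorphism;
\item[(2)] every torsionless-finite Artin algebra.
\end{itemize}
\end{theorem}

Recall that $B$ is \emph{torsionless-finite} if $\Sub B$ has finitely many indecomposables. This is the case, for instance, if $\rad^{\ell+1}B=0$ and $B/\rad^\ell B$ is representation-finite. Such an algebra may be wild. The proof of Theorem \ref{t:main-5} uses neither gradings nor Auslander--Reiten theory, and is independent of the other proofs. We do not settle the conjecture in general.

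The map $\delta$ is constructed in Section \ref{s:map}, which ends with a local to global criterion for its injectivity. Theorems \ref{t:main-1}--\ref{t:main-3} are proved in Section \ref{s:dim}. Section \ref{s:monomial} contains the proof of Theorem \ref{t:main-4} and the examples, and Section \ref{s:cdc} contains the proof of Theorem \ref{t:main-5}.

\section{Weights and the dimension map}\label{s:map}

\noindent\textbf{Convention.} In Sections \ref{s:map}--\ref{s:monomial}, the field $k$ is algebraically closed and $A$ is a finite dimensional $k$-algebra, which we may assume to be basic. Modules are finitely generated right modules. The determinant of the empty matrix is $1$.

\subsection{Recollection on $\tau$-tilting theory}
Fix a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. Put $P_i=e_iA$ and $I_i=D(Ae_i)$, where $D=\Hom_k(-,k)$. The columns of $C_A$ are the vectors $\dimv P_i$. For a \emph{weight} $\theta\in\R^n$ and a module $X$, write $\theta(X)=\sum_i\theta_i\dim Xe_i$. The module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(N)\le0$ for all submodules $N$. We abbreviate $\dim_k\Hom_A$ to $\hom$.

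A \emph{$\tau$-rigid pair} $(M,P)$ consists of a module $M$ and a projective module $P$ with $\Hom_A(M,\tau M)=0=\Hom_A(P,M)$. It is \emph{support $\tau$-tilting} if $M$ and $P$ together have $n$ non-isomorphic indecomposable summands. In that case $M$ is called a support $\tau$-tilting module, and a \emph{$\tau$-tilting} module if $P=0$.

If $P^1\to P^0$ is a minimal projective presentation of $M$, the \emph{$g$-vector} of $(M,P)$ is $g=[P^0]-[P^1]-[P]\in\Z^n$, written in the basis $[P_1],\dots,[P_n]$. By \cite[Theorem 1.4]{AR},
\begin{equation}\label{eq:AR}
g(X)=\hom(M,X)-\hom(X,\tau M)-\hom(P,X).
\end{equation}
The \emph{chamber} of a basic support $\tau$-tilting pair is the open cone spanned by the $g$-vectors of its indecomposable summands. Thus $A$ is $g$-tame if and only if the union of the chambers is dense. We shall use the following known facts.

\begin{theorem}\label{t:known}
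\begin{itemize}
\item[(1)] A $\tau$-rigid pair is determined by its $g$-vector. The $g$-vectors of the indecomposable summands of a basic support $\tau$-tilting pair form a basis of $\Z^n$ \cite[Theorems 5.5 and 5.1]{AIR}. In particular, different chambers are disjoint.
\item[(2)] For an idempotent $e$, an $A/AeA$-module is $\tau$-rigid over $A/AeA$ if and only if it is $\tau$-rigid over $A$. The support $\tau$-tilting modules are the $\tau$-tilting modules over the algebras $A/AeA$, and the sincere ones are the $\tau$-tilting $A$-modules \cite[Section 2.1]{AIR}.
\item[(3)] If $L$ is a basic $\tau$-rigid module with $n-1$ indecomposable summands, then $(L,0)$ is a summand of exactly two basic support $\tau$-tilting pairs. One of them, say $(M,P)$, satisfies $\Fac M=\Fac L$ \cite[Theorem 2.18]{AIR}.
\item[(4)] A weight lies in a chamber if and only if it has a neighborhood in which no weight admits a non-zero semistable module \cite[Theorem 3.17]{As}.
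\item[(5)] If $A$ is $\tau$-tilting finite, the closures of the chambers cover $\R^n$ \cite{DIJ}.
\end{itemize}
\end{theorem}

We call the algebras $A/AeA$ the \emph{support algebras} of $A$. Modules with the same dimension vector have the same support. So by (2), $A$ has property (D) if and only if, over each support algebra, the sincere $\tau$-rigid modules are determined by their dimension vectors. Also by (2), property (D) and $\tau$-tilting finiteness pass to support algebras.

The same is true of $g$-tameness. Indeed, let $B$ be a support algebra with $r$ simple modules, and let $V\subset\R^r$ be open and non-empty. If $A$ is $g$-tame, then $V\times\R^{n-r}$ contains a non-empty open set of weights with no non-zero semistable $A$-module. Its projection is an open subset of $V$ with no non-zero semistable $B$-module, and (4) applies.

\subsection{General weights}
Call $\theta$ \emph{general} if $\theta(N)\ne\theta(N')$ for all submodules $N,N'$ of $DA$ with different dimension vectors. The general weights form the complement of finitely many rational hyperplanes. We refer to the connected components of this complement as \emph{regions}. The following lemma is a special case of the construction of torsion pairs from weights in \cite{BKT}.

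\begin{lemma}\label{l:torsion}
Let $\theta$ be general. Every subquotient $X$ of $DA$ has a unique submodule $t_\theta X$ on which $\theta$ is maximal. Every homomorphism $X\to X'$ between subquotients of $DA$ maps $t_\theta X$ into $t_\theta X'$.
\end{lemma}
\begin{proof}
If $\theta$ is maximal on $N$ and on $N'$, it is also maximal on $N+N'$ and $N\cap N'$, because
\[
\theta(N+N')+\theta(N\cap N')=\theta(N)+\theta(N').
\]
Since $\theta$ is general, $N+N'$ and $N\cap N'$ have the same dimension vector. Hence $N=N'$.

By maximality, $\theta$ is non-negative on every factor module of $t_\theta X$. By uniqueness, it is negative on every non-zero submodule of $X'/t_\theta X'$. So the composite $t_\theta X\to X'/t_\theta X'$ vanishes.
\end{proof}

Consequently $t_\theta$ respects direct sum decompositions, and $t_\theta DA$ is a sub-bimodule of $DA$. There is therefore a two-sided ideal $\fa_\theta$ of $A$ such that
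\[
t_\theta DA=D(A/\fa_\theta)\qquad\text{and}\qquad t_\theta I_i=D\big((A/\fa_\theta)e_i\big).
\]
This ideal depends only on the region containing $\theta$.

\subsection{The dimension map}
Define $\delta\colon\R^n\to\R^n$ by
\[
\delta_i(\theta)=\max\{\theta(N)\mid N\text{ is a \emph{non-zero} submodule of }I_i\}.
\]
The map $\delta$ is continuous and positively homogeneous. On the closure of each region it is given by an integer matrix. Put $\Omega=\delta^{-1}(\R^n_{>0})$, which is an open cone.

\begin{lemma}\label{l:pieces}
If $\theta\in\Omega$ is general, then $\fa_\theta\subset\rad A$, and the matrix of $\delta$ on the region containing $\theta$ is $C_{A/\fa_\theta}$.
\end{lemma}
\begin{proof}
Put $B=A/\fa_\theta$. As $\delta_i(\theta)>0$, we have $t_\theta I_i\neq0$ for all $i$. So no $e_i$ lies in $\fa_\theta$, which gives the first claim. For $\eta$ in the region of $\theta$,
\[
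\delta_i(\eta)=\eta(D(Be_i))=\sum_j\eta_j\dim e_jBe_i=(C_B\,\eta)_i.\qedhere
\]
\end{proof}

For a basic $\tau$-tilting module $M=M_1\oplus\dots\oplus M_n$, let $G_M$ and $D_M$ be the matrices whose columns are, respectively, the $g$-vectors and the dimension vectors of the $M_j$. By \eqref{eq:AR}, the $(i,j)$-entry of $G_M^{\rm tr}D_M$ is $\hom(M_i,M_j)$. Since $\det G_M=\pm1$, we get
\begin{equation}\label{eq:det}
\det D_M=c(M)\det G_M.
\end{equation}

\begin{lemma}\label{l:rigid}
\begin{itemize}
\item[(1)] If $(M,P)$ is a $\tau$-rigid pair with $g$-vector $g$, then $\dim Me_i=\max(\delta_i(g),0)$ for all $i$.
\item[(2)] A chamber meets $\Omega$ if and only if it is the chamber of a $\tau$-tilting module $M$. In this case it is contained in $\Omega$, the matrix of $\delta$ on it is $D_MG_M^{-1}=C_{A/\ann M}$, and this matrix has determinant $c(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
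For every submodule $N\subset I_i$, formula \eqref{eq:AR} gives
\[
g(N)\le\hom(M,N)\le\hom(M,I_i)=\dim Me_i.
\]
Now let $N$ be the trace of $M$ in $I_i$, that is, the sum of the images of all maps $M\to I_i$. Then $N\in\Fac M$, so $\hom(N,\tau M)=\hom(P,N)=0$, and both inequalities are equalities. This proves (1).

By homogeneity and continuity, the map $\theta\mapsto(\max(\delta_i(\theta),0))_i$ is linear on the closure of each chamber. It sends the $g$-vector of each indecomposable summand of the pair to the dimension vector of its module part. In view of Theorem \ref{t:known}(2) and \eqref{eq:det}, this proves all of (2) except the equality with $C_{A/\ann M}$.

For that equality, choose a general integral weight $\theta$ in the chamber. We have just seen that $t_\theta I_i$ is the trace of $M$ in $I_i$. The trace of $M$ in $DA$ is $D(A/\ann M)$. Hence $\fa_\theta=\ann M$, and Lemma \ref{l:pieces} applies.
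\end{proof}

\subsection{A local to global criterion}
For a general weight $\theta$, let $J(\theta)$ be the determinant of the matrix of $\delta$ near $\theta$. Call $d\in\R^n$ a \emph{regular value} if every $\theta\in\delta^{-1}(d)$ is general and satisfies $J(\theta)\ne0$. A regular value has at most one preimage in each region. The non-regular values lie in a finite union of proper subspaces.

We use the standard properties of the Brouwer degree $\deg(\delta,V,d)$, where $V$ is bounded and open and $d\notin\delta(\partial V)$ (cf.\ \cite{Ll}). The degree is locally constant in $d$, and it is invariant under homotopies which avoid $d$ on $\partial V$. It vanishes if $d\notin\delta(V)$. At a regular value it equals the sum of $\sgn J(\theta)$ over the preimages $\theta\in V$.

\begin{proposition}\label{p:degree}
The map $\delta$ is surjective, and for every regular value $d$,
\[
\sum_{\theta\in\delta^{-1}(d)}\sgn J(\theta)=1.
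\]
\end{proposition}
\begin{proof}
Every non-zero submodule of $I_i$ contains the simple socle of $I_i$, on which $\theta$ takes the value $\theta_i$. Therefore $\delta_i(\theta)\ge\theta_i$ for all $\theta$, and $\delta(\theta)=\theta$ if $\theta$ has no positive coordinate.

It follows that $h_s(\theta)=(1-s)\theta+s\delta(\theta)$ is non-zero for all $\theta\ne0$ and $s\in[0,1]$. By compactness and homogeneity, there is $\varepsilon>0$ with $|h_s(\theta)|\ge\varepsilon|\theta|$ for all $s$ and $\theta$. Given $d$, let $V$ be an open ball about $0$ of radius greater than $|d|/\varepsilon$. Then $V$ contains $\delta^{-1}(d)$, and $\deg(\delta,V,d)=\deg(\mathrm{id},V,d)=1$.
\end{proof}

\begin{lemma}\label{l:key}
Suppose that $\det C_{A/\fa_\theta}>0$ for every general $\theta\in\Omega$. Then $\delta$ is injective on $\Omega$. In particular, sincere $\tau$-rigid $A$-modules are determined by their dimension vectors.
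\end{lemma}
\begin{proof}
By Lemma \ref{l:pieces}, $J$ is positive on every region which meets $\Omega$. The closures of these regions cover $\Omega$. Hence every $d\in\R^n_{>0}$ has finitely many preimages. If $d$ is regular, it has exactly one, by Proposition \ref{p:degree}.

Suppose that some $d\in\R^n_{>0}$ has two preimages. Choose disjoint open balls $V_1,V_2$ centered at them, whose closures lie in $\Omega$ and contain no other preimage of $d$. Choose an open ball $W\subset\R^n_{>0}$ about $d$ which misses $\delta(\partial V_1)\cup\delta(\partial V_2)$.

For $j=1,2$, the function $\deg(\delta,V_j,-)$ is constant on $W$, and at a regular value it counts the preimages in $V_j$. The non-empty open set $V_j\cap\delta^{-1}(W)$ meets a region, on which $\delta$ is invertible. So its image contains an open set, and hence a regular value. The degree is therefore at least $1$ on $W$. Thus every regular value in $W$ has a preimage in $V_1$ and another in $V_2$, a contradiction.

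Finally, the $g$-vector of a sincere $\tau$-rigid module $M$ lies in $\Omega$ and is sent to $\dimv M$, by Lemma \ref{l:rigid}(1). The last assertion follows from Theorem \ref{t:known}(1).
\end{proof}

\section{Dimension vectors}\label{s:dim}

\subsection{Proof of Theorem \ref{t:main-3}(1)}
Let $Z$ be the complement of the union of the chambers. It is closed and nowhere dense, since $A$ is $g$-tame. Remove the following sets from $\R^n_{>0}$:
\begin{itemize}
\item finitely many proper subspaces containing all non-regular values;
\item the sets $LZ$, where $L$ runs over those matrices of $\delta$ on regions which are invertible.
\end{itemize}
There are finitely many of them, and each is closed and nowhere dense. So the remaining set $U$ is open and dense in $\R^n_{>0}$.

Let $d\in U$. Then $d$ is a regular value, and none of its preimages lies in $Z$. By Lemma \ref{l:rigid}(2), each preimage $\theta$ lies in the chamber of a $\tau$-tilting module $M$, and $c(M)=J(\theta)\ne0$. In particular $\delta$ is injective on this chamber. On the other hand, $\delta$ maps the chamber of any $\tau$-tilting module $M$ onto $\cone(M)$. Hence the preimages of $d$ correspond bijectively to the modules $M$ with $d\in\cone(M)$. The formula is now Proposition \ref{p:degree}.\qed

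\subsection{Proof of Theorem \ref{t:main-1}}
``$(2)\Rightarrow(1)$'': Both $g$-tameness and condition (2) pass to support algebras. So it is enough to show that sincere $\tau$-rigid $A$-modules are determined by their dimension vectors. Let $\theta\in\Omega$ be general. The intersection of $\Omega$ with the region of $\theta$ is open and non-empty, so it meets a chamber. By Lemmas \ref{l:pieces} and \ref{l:rigid}(2), we have $\det C_{A/\fa_\theta}=c(M)>0$ for some $\tau$-tilting module $M$. Now apply Lemma \ref{l:key}.

``$(1)\Rightarrow(2)$'': Suppose that $c(M)\le0$. After passing to a support algebra, we may assume that $M$ is $\tau$-tilting. If $c(M)=0$, then $D_M$ is singular by \eqref{eq:det}. An integral relation among its columns gives two non-isomorphic modules in $\add M$ with the same dimension vector, contrary to (1).

If $c(M)<0$, then $\cone(M)$ is open and contains a rational point $d\in U$. By Theorem \ref{t:main-3}(1), there is a basic $\tau$-tilting module $M'$ with $c(M')>0$ and $d\in\cone(M')$. Write $d=D_Mx=D_{M'}x'$. The entries of $x$ and $x'$ are positive rational numbers. If $m$ is a common denominator, then $\bigoplus_jM_j^{mx_j}$ and $\bigoplus_j(M_j')^{mx'_j}$ are $\tau$-rigid modules with dimension vector $md$. They are not isomorphic, since $M\not\cong M'$. This again contradicts (1).\qed

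\subsection{Proof of Theorem \ref{t:main-3}(2)}
Let $d\in\Z^n_{\ge0}$. By Proposition \ref{p:degree}, $\delta^{-1}(d)$ is non-empty. It is a finite union of rational polyhedra, so it contains a rational weight $\theta$. By Theorem \ref{t:known}(1) and (5), a positive multiple $m\theta$ is the $g$-vector of a $\tau$-rigid pair $(N,P)$. Lemma \ref{l:rigid}(1) gives $\dimv N=md$.

Suppose that all $c(M)$ equal $1$. Then $\dimv$ is injective by Theorem \ref{t:main-1}. To prove surjectivity, we may pass to a support algebra and assume that $d\in\Z^n_{>0}$. A preimage of $d$ lies in the closure of some chamber, and this chamber meets the open set $\Omega$. Hence $d=D_Mx$ for a $\tau$-tilting module $M$ and some $x\ge0$. As $\det D_M=\pm1$, the vector $x$ is integral, and $d=\dimv\bigoplus_jM_j^{x_j}$.

Conversely, suppose that $\dimv$ is bijective. Then all $c(M)$ are positive. Assume that $c(M)>1$, where we may take $M$ to be $\tau$-tilting. There is then a non-integral rational vector $x$ with positive entries such that $D_Mx$ is integral. Let $N$ be a $\tau$-rigid module with dimension vector $D_Mx$. By injectivity, $N^m\cong\bigoplus_jM_j^{mx_j}$ for a common denominator $m$. The Krull--Schmidt theorem forces $x$ to be integral, a contradiction.\qed

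\subsection{Proof of Theorem \ref{t:main-2}}
We first compare $A$ with its mutations. No tameness is assumed.

\begin{lemma}\label{l:fold}
Fix $i$ and put $L=(1-e_i)A$.
\begin{itemize}
\item[(1)] If $L$ is not sincere, then $\det C_A=\dim(e_iAe_i)\cdot\det C_{A/Ae_iA}$.
\item[(2)] If $L$ is sincere and $A$ has property {\rm(D)}, then $\det C_A\cdot\det C_{A/\ann L}>0$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (1) we have $(1-e_i)Ae_i=0$. So $C_A$ is block triangular, and $A/Ae_iA\cong(1-e_i)A(1-e_i)$.

In case (2), Theorem \ref{t:known}(3) gives a $\tau$-tilting module $M=L\oplus M_i$ with $\Fac M=\Fac L$. The summand $M_i$ is not projective. Put $M_j=P_j$ for $j\ne i$. Since $\ann M=\ann L$, Lemma \ref{l:rigid}(2) gives $c(M)=\det C_{A/\ann L}$. The chambers of $A$ and $M$ are disjoint and have a common facet, so $\det G_M=-1$. By \eqref{eq:det}, $\det D_M=-c(M)$.

Property (D) implies that $C_A$ and $D_M$ are invertible. By Cramer's rule,
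\[
\dimv M_i=\sum_ja_j\,\dimv P_j,\qquad a_j\in\mathbb{Q},\qquad a_i=-c(M)/\det C_A\neq0.
\]
Suppose that $a_i>0$. Clear denominators and move the negative terms to the left. We obtain a non-projective module in $\add M$ with the same dimension vector as a projective module, which contradicts (D). Hence $a_i<0$.
\end{proof}

We now prove the theorem.

``$(2)\Rightarrow(1)$'': The hypothesis of Lemma \ref{l:key} holds for every factor algebra of $A$, and in particular for all support algebras of factor algebras.

``$(1)\Rightarrow(2)$'': By induction on the dimension, we may assume that all proper factor algebras of $A\neq0$ have positive Cartan determinant. Choose $P_i$ of maximal Loewy length and put $L=(1-e_i)A$. If $L$ were faithful, then $P_i$ would embed in some $L^r$. The image would lie in $\rad L^r$, since $P_i$ is not a summand of $L$. This is impossible by the choice of $P_i$. So both $A/\ann L$ and $A/Ae_iA$ are proper factor algebras, and Lemma \ref{l:fold} yields $\det C_A>0$.\qed

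\section{Application to quadratic monomial algebras}\label{s:monomial}

\subsection{The linear pieces}
Let $A=kQ/I$ be a finite dimensional quadratic monomial algebra. We compose paths from left to right, and write $s(\alpha)$ and $t(\alpha)$ for the source and target of an arrow $\alpha$. For a set $E$ of arrows, let $A_E$ be the quotient of $A$ by the arrows outside $E$, and let $R_E$ be the corresponding principal submatrix of $R$. For gentle algebras, the next lemma is Holm's formula \cite{H}.

\begin{lemma}\label{l:holm}
We have $\det C_{A_E}=\det(1+R_E)$.
\end{lemma}
\begin{proof}
Since $A_E$ is quadratic monomial with relation matrix $R_E$, we may assume that $A_E=A$. Let $N_{\alpha\beta}=1$ if $\alpha\beta$ is a path not in $I$, and $N_{\alpha\beta}=0$ otherwise. The matrix $N$ is nilpotent because $A$ is finite dimensional. Let $S$ and $T$ be the $(0,1)$-matrices with $S_{j\alpha}=1$ if and only if $s(\alpha)=j$, and $T_{\alpha i}=1$ if and only if $t(\alpha)=i$. Then $TS=N+R$. Counting non-zero paths gives $C_A^{\rm tr}=1+S(1-N)^{-1}T$. Therefore
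\[
\det C_A=\det\big(1+(1-N)^{-1}TS\big)=\frac{\det(1+R)}{\det(1-N)}=\det(1+R).\qedhere
\]
\end{proof}

For an arrow $\alpha$, put $K_\alpha=D(A\alpha)$. The left module $A\alpha$ has a basis consisting of the non-zero paths which end with $\alpha$. Since the relations are quadratic, $A\beta\alpha\cong A\beta$ whenever $\beta\alpha\ne0$. Hence $K_\alpha$ has a simple socle, located at the vertex $s(\alpha)$, and
\begin{equation}\label{eq:tree}
I_i/\soc I_i=\bigoplus_{t(\alpha)=i}K_\alpha,\qquad K_\alpha/\soc K_\alpha\cong\bigoplus_{\beta\alpha\ne0}K_\beta.
\end{equation}

\begin{lemma}\label{l:arrows}
Let $\theta\in\Omega$ be general, and let $E$ be the set of arrows $\alpha$ with $t_\theta K_\alpha\ne0$. Then $A/\fa_\theta=A_E$.
\end{lemma}
\begin{proof}
Let $X$ be a subquotient of $DA$ with simple socle. Every non-zero submodule of $X$ contains the socle. So $t_\theta X$ is either zero or the preimage of $t_\theta(X/\soc X)$.

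We have $t_\theta I_i\ne0$, since $\theta\in\Omega$. Applying the observation repeatedly to \eqref{eq:tree}, we find that $t_\theta I_i$ is spanned by the dual basis vectors of those non-zero paths ending at $i$ all of whose arrows lie in $E$. Thus $t_\theta DA=D(A_E)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main-4}}
(1) Each support algebra of $A$ is quadratic monomial, and its relation matrix is a principal submatrix of $R$. If $1+R$ is a $P$-matrix, Lemmas \ref{l:holm} and \ref{l:arrows} show that each support algebra satisfies the hypothesis of Lemma \ref{l:key}. So $A$ has property (D).

Expanding the determinant gives
\[
\det(1+R_E)=\sum_{\mathcal C}\ \prod_{\gamma\in\mathcal C}(-1)^{\operatorname{length}(\gamma)-1}.
\]
Here $\mathcal C$ runs over the collections, possibly empty, of pairwise arrow-disjoint cycles with full relations in $E$. If all such cycles have odd length, the sum is at least $1$.

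(2) Assume that $\rad^2A=0$. The Cartan matrices of the support algebras are then the principal submatrices of $C_A$. For a set $V$ of vertices, let $E(V)$ be the set of arrows starting in $V$. The columns of $C_{A_{E(V)}}$ indexed by $V$ are those of $C_A$, and the other columns are unit vectors. So $\det C_{A_{E(V)}}$ is the principal minor of $C_A$ indexed by $V$.

Each $K_\alpha$ is simple, so the set in Lemma \ref{l:arrows} is $E(V)$ for $V=\{j\mid\theta_j>0\}$. If $C_A$ is a $P$-matrix, Lemma \ref{l:key} therefore applies to every support algebra, and $A$ has property (D).

Conversely, suppose that $A$ has property (D). By induction on $n$, all proper principal minors of $C_A$ are positive. Put $L=(1-e_1)A$. If $L$ is sincere, then $\ann L=e_1\rad A$, so that $A/\ann L=A_{E(V)}$ for $V=\{2,\dots,n\}$. Whether or not $L$ is sincere, Lemma \ref{l:fold} gives $\det C_A>0$.\qed

\medskip
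For a gentle algebra, $R$ has at most one non-zero entry in each row and each column. An even cycle with full relations then forces $\det C_A=0$, so that (D) fails already for projective modules. We thus recover \cite[Theorem 1.2]{FG}.

\subsection{Examples}

\begin{example}\label{e:sign}
Let $Q$ have two arrows $1\to2$ and two arrows $2\to1$, and let $\rad^2A=0$. This is a string algebra, hence tame. We have $\dimv P_1=(1,2)$ and $\dimv P_2=(2,1)$. By the preceding proof, each $c(M)$ is a principal minor of $C_A$, so it is $1$ or $-3$. In particular, the summands of each support $\tau$-tilting module have linearly independent dimension vectors.

Mutating $A$ at $P_2$ produces a $\tau$-rigid module $X$, the cokernel of the map $P_2\to P_1^2$ given by the two arrows $1\to2$. Its dimension vector is $(2,3)$. So $X^3$ and $P_1^4\oplus P_2$ both have dimension vector $(6,9)$, and (D) fails.
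\end{example}

\begin{example}\label{e:wild}
Let $Q$ have arrows $x_1,x_2,x_3\colon1\to2$, arrows $y_1,\dots,y_6\colon2\to1$, and a loop $z$ at $2$. Let $I$ be generated by all paths of length two except $x_1z$, $x_1y_l$ and $x_2y_l$ ($1\le l\le6$). Then $\dimv P_1=(13,4)$ and $\dimv P_2=(6,2)$. For general $\theta\in\Omega$, Lemma \ref{l:arrows} gives the following table.
\[
\begin{array}{c|c|c}
\theta&E&\det C_{A_E}\\\hline
\theta_1<0<\theta_2&y_l,\ z&2\\
\theta_1>0,\ \theta_2>-\theta_1&x_j,\ y_l,\ z&2\\
-2\theta_1<\theta_2<-\theta_1&x_j,\ y_l&-5\\
\theta_1>0,\ \theta_2<-2\theta_1&x_j&1
\end{array}
\]
The cone in the third row meets no chamber. Indeed, for integers $p<q<2p$, the vector $(q,p)$ is an imaginary Schur root of the quiver formed by $x_1,x_2,x_3$. So there is a $(p,-q)$-semistable module with this dimension vector, and Theorem \ref{t:known}(4) applies. The proper non-zero support algebras are local. Hence $c(M)>0$ for every support $\tau$-tilting module $M$.

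Now let $X$ be the module with $Xe_1=k^3$ and $Xe_2=k$ on which $x_j$ acts as the $j$-th coordinate function and the other arrows act as zero. Then $\End_A(X)=k$. The kernel of the projective cover $P_1^3\to X$ meets the span $k^3x_1\oplus k^3x_2\oplus k^3x_3$ in a hyperplane $H$. Since $H$ projects onto $k^3x_1\oplus k^3x_2$, it generates the whole kernel. So the $g$-vector of $X$ is $(3,-8)$, and \eqref{eq:AR} gives $\hom(X,\tau X)=1-(9-8)=0$.

The $\tau$-rigid modules $X^2$ and $P_2$ both have dimension vector $(6,2)$. Thus Theorem \ref{t:main-1} fails without $g$-tameness.
\end{example}

\section{The Cartan determinant conjecture}\label{s:cdc}

In this section $\Lambda$ is a basic Artin algebra with primitive orthogonal idempotents $e_1,\dots,e_n$, indecomposable projective modules $P_v=e_v\Lambda$ and simple modules $S_v$. Its Cartan matrix has entries $[P_j:S_i]$. Let $e$ be a sum of some of the $e_v$, possibly $0$, and put
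\[
\cS=\{X\in\mod\Lambda\mid Xe=0\}.
\]
We work under the following hypothesis:
\begin{itemize}
\item[$(*)$] $\Lambda$ and $e\Lambda e$ have finite global dimension, and $\Ext^i_\Lambda(\cS,\cS)=0$ for all $i\ge3$.
\end{itemize}
Zacharia \cite{Z} treated algebras of global dimension two by removing simple modules one at a time. We follow his idea. The new point is that a suitable simple module can always be found inside $\cS$.

\subsection{An exceptional simple module}

\begin{lemma}\label{l:exceptional}
Assume $(*)$ and $\cS\ne0$. Then there is a simple module $T\in\cS$ with $\Ext^2_\Lambda(T,\cS)=0$ and $\Ext^1_\Lambda(T,T)=0$.
\end{lemma}
\begin{proof}
Let $\cD$ be the full subcategory of $D^b(\mod\Lambda)$ formed by the complexes with cohomology in $\cS$.

Let $S_v\in\cS$. The $e\Lambda e$-module $P_ve$ has a finite resolution $F$ by finitely generated projective modules. Then $F\otimes_{e\Lambda e}e\Lambda$ is a bounded complex with terms in $\add e\Lambda$. It has a natural map to $P_v$, which becomes a quasi-isomorphism after multiplication by $e$. Let $Z_v$ be the cone of this map. Then $Z_v$ lies in $\cD$, it has no cohomology in positive degrees, and $H^0(Z_v)=P_v/P_ve\Lambda$ has top $S_v$. Since there are no non-zero maps from $e\Lambda$ to objects of $\cD$,
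\begin{equation}\label{eq:Z}
\Hom(Z_v,X[i])\cong H^i(X)e_v\qquad\text{for all }X\in\cD\text{ and }i\in\Z.
\end{equation}

\noindent\textbf{Step 1: the choice of $T$.}
Fix one such $v$, and let $m\ge0$ be maximal with $N=H^{-m}(Z_v)\ne0$. Truncation gives a triangle
\[
N[m]\to Z_v\to Z'\to N[m+1],
\]
where $Z'$ is an iterated extension of objects $H[j]$ with $H\in\cS$ and $0\le j<m$. For $S\in\cS$ we obtain an exact sequence
\[
\Hom(Z_v,S[m+2])\to\Ext^2_\Lambda(N,S)\to\Hom(Z',S[m+3]).
\]
The first term vanishes by \eqref{eq:Z}, and the last one by $(*)$. So $\Ext^2_\Lambda(N,\cS)=0$.

Let $T=S_w$ be a simple submodule of $N$. The exact sequence
\[
\Ext^2_\Lambda(N,S)\to\Ext^2_\Lambda(T,S)\to\Ext^3_\Lambda(N/T,S)
\]
shows that $\Ext^2_\Lambda(T,\cS)=0$.

\noindent\textbf{Step 2: $T$ has no self-extension.}
Complete the natural map $Z_w\to T$ to a triangle $Y\to Z_w\to T\to Y[1]$. Write $\ell(X)$ for the total length of the cohomology of a complex $X$. Since $H^0(Z_w)\to T$ is surjective, $Y$ has no cohomology in positive degrees, and $\ell(Y)=\ell(Z_w)-1$. For $S\in\cS$ and $i\ge1$, formula \eqref{eq:Z}, Step 1 and $(*)$ give
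\[
\Hom(Y,S[i])\cong\Ext_\Lambda^{i+1}(T,S)=0.
\]
The group on the left also vanishes for $i<0$.

Let $\bigoplus_vP_v^{a_v}\to H^0(Y)$ be a projective cover. By \eqref{eq:Z}, it defines a morphism $\varphi\colon\bigoplus_vZ_v^{a_v}\to Y$, which induces an isomorphism between the tops of the zeroth cohomology modules. Hence $\Hom(\varphi,S[i])$ is bijective for every simple $S\in\cS$ and every $i$. A non-zero object of $\cD$ has a non-zero map to a shift of such a simple module, as one sees from its highest cohomology. So the cone of $\varphi$ is zero, and
\[
\ell(Z_w)-1=\sum_va_v\,\ell(Z_v).
\]
This forces $a_w=0$, that is, $\Hom(Y,T)=0$. The exact sequence
\[
\Hom(Y,T)\to\Ext^1_\Lambda(T,T)\to\Hom(Z_w,T[1])=0
\]
completes the proof.
\end{proof}

\begin{proposition}\label{p:corner}
If $(*)$ holds, then $\det C_\Lambda=\det C_{e\Lambda e}$.
\end{proposition}
\begin{proof}
We use induction on the number of simple modules in $\cS$. If there are none, then $e=1$. Otherwise let $T=S_w$ be as in Lemma \ref{l:exceptional}, and put $f=1-e_w$ and $\Lambda'=f\Lambda f$. Note that $e\Lambda'e=e\Lambda e$. Consider the minimal projective resolution
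\[
0\to Q^r\to\dots\to Q^1\to P_w\to T\to0.
\]
We have $Q^1\in\add f\Lambda$, and $Q^i\in\add e\Lambda$ for $i\ge2$. So $P_w$ occurs exactly once in the resolution, and the $(w,w)$-entry of $C_\Lambda^{-1}$ is $1$. The matrix $C_{\Lambda'}$ is obtained from $C_\Lambda$ by deleting row and column $w$. By Cramer's rule, $\det C_{\Lambda'}=\det C_\Lambda$.

It remains to check $(*)$ for $(\Lambda',e)$. Let $\cS'$ be the category of $\Lambda'$-modules annihilated by $e$. Since $Tf=0$, the sequence
\[
0\to Q^rf\to\dots\to Q^1f\to P_wf\to0
\]
is a projective resolution over $\Lambda'$, and $Q^if\in\add e\Lambda'$ for $i\ge2$. Consequently, for every projective $\Lambda$-module $P$, the $\Lambda'$-module $Pf$ has finite projective dimension and satisfies $\Ext^i_{\Lambda'}(Pf,\cS')=0$ for $i\ge1$.

Every simple $\Lambda'$-module has the form $Sf$ for a simple $\Lambda$-module $S$. Let $P^\bullet\to S$ be a minimal projective resolution. Then $P^\bullet f$ is a finite resolution of $Sf$ by modules of finite projective dimension. So $\Lambda'$ has finite global dimension.

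Finally, for $S'\in\cS'$, the terms of $P^\bullet f$ are acyclic for $\Hom_{\Lambda'}(-,S')$. Hence the complex $\Hom_{\Lambda'}(P^\bullet f,S')$ computes $\Ext^*_{\Lambda'}(Sf,S')$. If $S\in\cS$, then $P^i\in\add e\Lambda$ for $i\ge3$, and this complex vanishes in degrees $i\ge3$. Thus $\Ext^i_{\Lambda'}(\cS',\cS')=0$ for $i\ge3$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main-5}}
Suppose that $\Lambda$ has global dimension at most two and that $e\Lambda e$ has finite global dimension. Up to Morita equivalence, we are in the setting of this section. Condition $(*)$ holds both for $e$ and for the idempotent $0$. Applying Proposition \ref{p:corner} to each of them gives
\[
\det C_{e\Lambda e}=\det C_\Lambda=1.
\]

For (1), let $M$ be an additive generator of $\Sub X$ or of $\Fac X$, as the case may be. Then $\add M$ is closed under kernels or under cokernels, respectively. In the first case every second syzygy over $\Lambda=\End_B(M)$ is projective, and in the second case the same holds over $\Lambda^{\rm op}$. So $\Lambda$ has global dimension at most two. Since $X\in\add M$, the algebra $\End_B(X)$ is Morita equivalent to $e\Lambda e$ for some idempotent $e$. Statement (2) is the case $X=B$.\qed

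\begin{thebibliography}{BFVZ}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[As]{As} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[AR]{AR} M. Auslander and I. Reiten, \emph{Modules determined by their composition factors}, Illinois J. Math. \textbf{29} (1985), 280--301.

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer and P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem[BS]{BS} G. Bobi\'nski and J. Schr\"oer, \emph{Generically $\tau$-regular irreducible components of module varieties}, preprint, 2025.

\bibitem[BFVZ]{BFVZ} W. D. Burgess, K. R. Fuller, E. R. Voss and B. Zimmermann-Huisgen, \emph{The Cartan matrix as an indicator of finite global dimension for Artinian rings}, Proc. Amer. Math. Soc. \textbf{95} (1985), 157--165.

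\bibitem[CG]{CG} L. Chen and Q. Guo, \emph{The Cartan determinant conjecture for representation-finite Artin algebras}, arXiv:2610.14638.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[Ei]{Ei} S. Eilenberg, \emph{Algebras of cohomologically finite dimension}, Comment. Math. Helv. \textbf{28} (1954), 310--319.

\bibitem[En]{En} H. Enomoto, \emph{The Cartan determinant conjecture for representation-finite algebras}, arXiv:2608.23132.

\bibitem[Fe]{Fei} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. \textbf{107} (2023), 2079--2120.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[FG]{FG} C. Fu and S. Geng, \emph{Intersection vectors over tilings with applications to gentle algebras and cluster algebras}, arXiv preprint, 2022.

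\bibitem[GLS]{GLS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}, Selecta Math. \textbf{28} (2022), Paper No. 8.

\bibitem[H]{H} T. Holm, \emph{Cartan determinants for gentle algebras}, Arch. Math. \textbf{85} (2005), 233--239.

\bibitem[KL]{KL} D. Kuhn and R. L\"owen, \emph{Piecewise affine bijections of $\R^n$, and the equation $Sx^+-Tx^-=y$}, Linear Algebra Appl. \textbf{96} (1987), 109--129.

\bibitem[L]{Ll} N. G. Lloyd, \emph{Degree theory}, Cambridge University Press, 1978.

\bibitem[PY]{PY} P.-G. Plamondon and T. Yurikusa, \emph{Tame algebras have dense $g$-vector fans}, with an appendix by B. Keller, Int. Math. Res. Not. (2023), 2701--2747.

\bibitem[STW]{STW} H. Samelson, R. M. Thrall and O. Wesler, \emph{A partition theorem for Euclidean $n$-space}, Proc. Amer. Math. Soc. \textbf{9} (1958), 805--807.

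\bibitem[W]{W} G. V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra \textbf{85} (1983), 390--398.

\bibitem[Y]{Y} T. Yurikusa, \emph{Dimension vectors of $\tau$-rigid modules and $f$-vectors of cluster monomials from triangulated surfaces}, arXiv:2410.00133.

\bibitem[Z]{Z} D. Zacharia, \emph{On the Cartan matrix of an Artin algebra of global dimension two}, J. Algebra \textbf{82} (1983), 353--357.

\end{thebibliography}

\end{document}
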